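\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cc}{cc}

\title{Tight bounds for counting forests and evaluating the Tutte polynomial parameterized by cutwidth and pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fine-grained complexity of evaluating the Tutte polynomial, parameterized by the cutwidth or pathwidth $k$, at every point of every finite field and every number field. Outside an explicit list of polynomial cases, we give algorithms that run in time $\rho^kn^{O(1)}$ for an explicit $\rho$, or in time $k^kn^{O(1)}$. At each such point, the exponent can be reduced by a constant factor if and only if the same is possible for counting satisfying assignments, parameterized by pathwidth, in the same characteristic.

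We also treat composite moduli. In particular, the following running times are optimal under the randomized Primal Pathwidth SETH.
\begin{itemize}
\item Forests can be counted modulo $N\geq 3$ in time $(2+2\cos(\pi/N^*))^{\mathrm{pw}}n^{O(1)}$, where $N^*$ is the largest prime power dividing $N$. For exact counting the optimal base is $4$, even for cutwidth, as suspected by Mannens and Nederlof.
\item Connected spanning edge sets can be counted modulo $N\geq 3$ in time $m^kn^{O(1)}$, where $m$ is least such that $N$ divides $m!$.
\item Nowhere-zero $q$-flows, for $q\geq3$, can be counted in time $(q-1)^{\mathrm{ctw}}n^{O(1)}$.
\end{itemize}
This answers a question of Groenland, Mannens, Nederlof and Szil\'agyi. The irrational bases come from Temperley--Lieb diagrams: the algorithms evaluate them at roots of unity, and the lower bounds use the rank of their compatibility matrices.
\end{abstract}

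\section{Introduction}
Dynamic programming along a sequence of small cuts is the standard way to solve hard counting problems on graphs of small cutwidth or pathwidth. Its cost is governed by the amount of information that has to be carried across a cut. Linear dependencies between partial solutions can reduce this amount, and further dependencies may appear when the answer is only needed modulo some number.

The natural place to study this effect is the \emph{Tutte polynomial} $T(G;x,y)$, whose evaluations count colorings, flows, forests and connected spanning edge sets. Groenland, Mannens, Nederlof and Szil\'agyi~\cite{GMNS} studied two of these problems modulo a prime $p$, parameterized by cutwidth. They obtained the base $p$ for connected spanning edge sets, and the base $q-1$ or $q$ for list $q$-colorings, according to whether $p$ divides $q-1$. They asked what happens at the other points of the Tutte polynomial, with or without a modulus.

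Mannens and Nederlof~\cite{MN} gave a partial answer for exact evaluation at integer points. Their bounds are tight on the curves $(x-1)(y-1)=q\geq2$, except for cutwidth at $x=0$. At the other hard points the constant in the exponent remained open. For forests they gave a $4^{\mathrm{pw}}n^{O(1)}$ time algorithm and suspected that $4$ is the right base even for cutwidth.

The lower bounds of both papers assume the Exponential Time Hypothesis or its strong version. Manuscripts released in October 2026 report subexponential algorithms that refute these hypotheses (see~\cite{MIT}). We therefore compare the Tutte polynomial directly with satisfiability parameterized by pathwidth. Over fields we give reductions in both directions, so that the classification needs no hypothesis.

\subsection{Our results}
A graph or formula is always given with a decomposition, and $n$ is the size of the input. Let $p$ be a prime or $0$. Let $\sigma_p\leq1$ be the infimum of all $\gamma\geq0$ such that the satisfying assignments of a 3-CNF formula, whose primal graph has a given path decomposition of width $w$, can be counted modulo $p$ in time $2^{\gamma w}n^{O(1)}$. Counting modulo $0$ means exact counting.

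The Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis} states that even satisfiability cannot be decided in such a time with $\gamma<1$. It implies $\sigma_0=1$. Its randomized version implies $\sigma_p=1$ for all $p$ by the isolation lemma~\cite{MVV}, since tracking the weight of an assignment adds $O(\log n)$ to the width. We know of no consequence of the new subexponential algorithms for $\sigma_p$.

\subparagraph{The Tutte polynomial over a field}
Let $K$ be a finite field or a number field, of characteristic $p$. Let $x,y\in K$ and $q=(x-1)(y-1)$. We call $(x,y)$ \emph{easy} if $q=1$, or if $p=2$ and $y=1$, or if $(x,y)$ is one of
\begin{equation}\label{eq:special}
(1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (i,-i),\ (\omega,\omega^2),\qquad\text{where } i^2+1=\omega^2+\omega+1=0.
\end{equation}
All other points are \emph{hard}. For a hard point, put
\[
\rho=\begin{cases}
m&\text{if $y\neq1$ and $m$ is the least positive integer that equals $q$ in $K$,}\\
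\infty&\text{if $y\neq1$ and there is no such integer,}\\
2+2\cos(\pi/p)&\text{if $y=1$ and $p>0$,}\\
4&\text{if $y=1$ and $p=0$.}
\end{cases}
\]

\begin{theorem}\label{thm:field}
At an easy point, $T(G;x,y)$ can be computed in polynomial time. Let $(x,y)$ be hard, and let the parameter $k$ be pathwidth or cutwidth. Put $\tau(k)=k^k$ if $\rho=\infty$. Otherwise put $\tau(k)=(\rho-1)^k$ if the parameter is cutwidth and $x=0$, and $\tau(k)=\rho^k$ in all other cases.
\begin{itemize}
\item $T(G;x,y)$ can be computed in time $\tau(k)n^{O(1)}$.
\item The infimum of all $\gamma\geq0$ for which $T(G;x,y)$ can be computed in time $\tau(k)^\gamma n^{O(1)}$ equals $\sigma_p$.
\end{itemize}
\end{theorem}

Thus, in a given characteristic, either all of these algorithms are optimal or none is. Each hard point has an easily computed base, and cutwidth helps only on the flow line $x=0$, where it lowers the base by one.

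\subparagraph{Composite moduli}
By the Chinese remainder theorem it suffices to consider prime powers. The base turns out to depend on the power and not only on the prime.

\begin{theorem}\label{thm:power}
Let $N=p^e$ be a prime power, let $x,y\in\Z$ and let $q=(x-1)(y-1)$. Suppose that we are in one of the following cases.
\begin{itemize}
\item We have $y=1$, $p\nmid x-1$ and $N>2$. Put $\rho=2+2\cos(\pi/N)$.
\item We have $p\nmid y-1$, and $\rho=m$ is the least positive integer with $N\mid(q-1)(q-2)\cdots(q-m)$. Moreover, either $(x,y)$ is hard over $\F_p$, or $p\mid y$ and $m\geq3$.
\end{itemize}
Let $k$ be pathwidth or cutwidth. Put $\tau(k)=(\rho-1)^k$ if the parameter is cutwidth and $p\mid x$, and $\tau(k)=\rho^k$ otherwise. Then $T(G;x,y)$ can be computed modulo $N$ in time $\tau(k)n^{O(1)}$, but not in time $\tau(k)^\gamma n^{O(1)}$ for any $\gamma<\sigma_p$.
\end{theorem}

For $y\neq1$, the pathwidth algorithms of both theorems also work for treewidth. Taking $y=0$ and for $N$ the least power of $p$ that does not divide $(q-1)!$ gives the two bases for $q$-colorings found in~\cite{GMNS}. For forests and connected spanning edge sets, every modulus is covered.

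\begin{corollary}\label{cor:all}
Let $N\geq3$ be an integer and assume the randomized pw-SETH.
\begin{itemize}
\item The optimal base for counting forests modulo $N$, parameterized by pathwidth, is $2+2\cos(\pi/N^*)$, where $N^*$ is the largest prime power dividing $N$. For odd $N$ the same holds for cutwidth.
\item The optimal base for counting connected spanning edge sets modulo $N$, parameterized by cutwidth, pathwidth or treewidth, is the least $m$ such that $N$ divides $m!$.
\end{itemize}
\end{corollary}

\begin{center}
\begin{tabular}{l|ccccccc}
modulus&$3$&$4$&$5$&$7$&$8$&$9$&none\\\hline
forests (pathwidth)&$3$&$3.414$&$3.618$&$3.802$&$3.848$&$3.879$&$4$\\
connected spanning edge sets&$3$&$4$&$5$&$7$&$4$&$6$&$k$
\end{tabular}
\end{center}

Modulo $2$ both problems are easy.\footnote{In particular, the prime in the lower bound of~\cite[Theorem 2]{GMNS} should be taken to be odd.} The entry $2+\sqrt2$ for forests modulo $4$ is the base found by Cygan, Kratsch and Nederlof~\cite{CKN} for Hamiltonicity. Equation~\eqref{eq:sachs} below explains this: modulo $4$, a connected cubic graph has twice as many forests as Hamiltonian cycles.

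The main work concerns the line $y=1$. We rewrite the count of forests as a count of disjoint cycles, each of weight $-2$. Modulo $N$, the weight $-2$ can be traded for the weights $2\cos(\pi j/N)$, for which fewer states are needed. For the lower bound we send information along many wires. Modulo $p^e$ there is an obstacle: our wires cost a factor $p^{e-1}$ each when they are closed off, so that two of them already give zero if $e>1$. We avoid this by threading one closed cable through all wires, and pay the factor only once.

\subparagraph{Organization}
Section~\ref{sec:prelim} contains two expansions of the Tutte polynomial and the rank bound. Section~\ref{sec:alg} gives the algorithms and Section~\ref{sec:low} the lower bounds. Section~\ref{sec:concl} lists what remains open. The gadgets are constructed in the appendix.

\subsection{Related work}
\subparagraph{The Tutte polynomial}
Jaeger, Vertigan and Welsh~\cite{JVW} proved that in characteristic $0$ the hard points are exactly the \#P-hard ones. Evaluation modulo a prime was studied by Annan~\cite{Annan} and by Goodall~\cite{Goodall}, who found further polynomial cases for the primes $p>3$ such that $\F_p$ contains $i$ or $\omega$. Peyerimhoff et al.~\cite{PRSSV} proved that counting forests with a given number of edges modulo an odd prime is hard when that number is the parameter. Lampis~\cite{Lampis} proved that the $\mathrm{pw}^{\mathrm{pw}}$ bound for the chromatic number is equivalent to the pw-SETH.

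\subparagraph{Methods}
Transferring information by inverting a compatibility matrix is due to Curticapean, Lindzey and Nederlof~\cite{CLN} and is also used in~\cite{GMNS}, from which we adapt the list coloring gadgets. Changing edge weights by series and parallel composition goes back to~\cite{JVW}. Our cycle expansion is a combinatorial form of the fermionic formula of Caracciolo et al.~\cite{CJSSS}. The height model is that of Andrews, Baxter and Forrester and of Pasquier~\cite{ABF,Pasquier}, and the rule for removing crossings is the classical binor identity (see~\cite{KL}). The rank bound is a consequence of known facts on tilting modules~\cite{Donkin,TW}, and such multiplicities were computed by Erdmann~\cite{Erdmann}. The translation of space-bounded computations into formulas of small pathwidth follows Iwata and Yoshida~\cite{IY}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and standard definitions}
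We write $[m]=\{1,\dots,m\}$, and $[\Phi]\in\{0,1\}$ for the truth value of a statement $\Phi$. Logarithms are binary. The width of a vertex ordering is the largest number of edges between a prefix and its complement. An ordering of width $k$ yields a path decomposition of width at most $k$. The theorems concern simple graphs, but in the proofs we allow parallel edges.

We treat both theorems together and write $R$ for the coefficient ring.
\begin{itemize}
\item In Theorem~\ref{thm:field}, $R=\F=K$. We assume that $K$ is generated by $x$ and $y$. We put $P=e=1$, and $N=p$ if $p>0$.
\item In Theorem~\ref{thm:power}, $R=\Z/N$, $\F=\F_p$ and $P=N/p$.
\end{itemize}
Let $\lambda=x-1$ and $\mu=y-1$. Apart from the point $(1,1)$, either $\mu$ is a unit, or $\mu=0$ and $\lambda$ is a unit.

In a \emph{weighted graph} $G=(V,E)$, each edge $g$ carries a pair $(a_g,b_g)\in R^2$. Writing $\cc(A)$ for the number of components of $(V,A)$, we define
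\[
Z(G)=\sum_{A\subseteq E}\lambda^{\cc(A)-1}\mu^{|A|-|V|+\cc(A)}\prod_{g\in A}b_g\prod_{g\notin A}a_g.
\]
An edge of \emph{weight} $t$ has the pair $(1,t)$. An edge of weight $\infty$ has the pair $(0,1)$, and contracting it does not change $Z$. Edges of weight $1$ are \emph{plain}. If all edges are plain, then $Z(G)=\lambda^{\cc(E)-1}T(G;x,y)$. As $T$ is multiplicative over components, computing $Z$ and computing $T$ are equivalent.

\subsection{Two expansions}
The first expansion is the Fortuin--Kasteleyn identity.

\begin{lemma}[Folklore]\label{lem:color}
If $\mu$ is a unit, then $Z(G)=\mu^{1-|V|}Y(q)$, where
\[
Y(Q)=\sum_{\pi}(Q-1)(Q-2)\cdots(Q-|\pi|+1)\prod_{uv\in E}\bigl(a_{uv}+\mu b_{uv}[u\sim_\pi v]\bigr)
\]
and $\pi$ ranges over the partitions of $V$. For a positive integer $Q$, $Y(Q)$ is the sum of $\prod_{uv}(a_{uv}+\mu b_{uv}[c(u)=c(v)])$ over all $c:V\to[Q]$ that give one chosen vertex color $1$.
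\end{lemma}
\begin{proof}
The second claim follows by grouping the maps $c$ by their color classes. Expanding the product instead gives $\sum_AQ^{\cc(A)-1}\prod_{g\in A}\mu b_g\prod_{g\notin A}a_g$. So this sum equals $Y(Q)$ as an integer polynomial in $Q$, $\mu$ and the pairs, and we may put $Q=q$.
\end{proof}

For the second expansion we use commuting symbols $\eta_v$ for vertices $v$, and $\xi_{uv}=\xi_{vu}$ for $u\neq v$. We call the latter \emph{arcs}. In a monomial, $\eta_v$ adds $2$ to the \emph{degree} of $v$, and an arc adds $1$ to the degree of both ends. If every vertex under consideration has degree $2$ in a monomial $M$, then the arcs form some number $\ell$ of disjoint cycles, and we put $\langle M\rangle=(-2)^\ell$. Otherwise $\langle M\rangle=0$. We extend this linearly.

We write $F\equiv F'$ if $\langle FH\rangle=\langle F'H\rangle$ for all polynomials $H$. For example, a monomial with a degree above $2$ is equivalent to $0$, and
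\[
\xi_{uv}^2\equiv-2\eta_u\eta_v,\qquad \xi_{uz}\xi_{zv}\equiv\eta_z\xi_{uv}\quad(u\neq v).
\]
To \emph{sum out} a vertex $z$, we discard the monomials in which its degree is not $2$, apply these rules at $z$, and delete $\eta_z$. This preserves $\langle\cdot\rangle$, which is now taken without $z$.

\begin{lemma}\label{lem:cycle}
Let $\mu=0$ and fix a root $r\in V$. Put $f_{uv}=\eta_u+\eta_v+\xi_{uv}-\lambda\eta_u\eta_v$ and $f_{vr}=\eta_v$ for $u,v\neq r$. Then, on the vertex set $V\setminus\{r\}$,
\[
Z(G)=\Bigl\langle\,\prod_{v\neq r}(1+\lambda\eta_v)\prod_{uv\in E}(a_{uv}+b_{uv}f_{uv})\Bigr\rangle.
\]
\end{lemma}
\begin{proof}
For $A\subseteq E$, the value $\langle\prod_v(1+\lambda\eta_v)\prod_{uv\in A}f_{uv}\rangle$ factors over the components of $(V,A)$. Consider a component with $j$ vertices other than $r$. Every edge adds at least $2$ to the total degree, so it contributes $0$ unless it has at most $j$ edges.

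If the component contains $r$, it is a tree. Each edge must then choose the $\eta$ of its end further from $r$, which contributes $1$. Suppose it does not contain $r$. If it has $j$ edges, it has one cycle, and the other edges must choose their ends further from the cycle. The cycle either chooses the $\eta$'s in one of two directions, or consists of arcs. This contributes $1+1-2=0$. If it is a tree, then either one vertex chooses $\lambda\eta_v$ or one edge chooses $-\lambda\eta_u\eta_v$, and the rest is forced. This contributes $j\lambda-(j-1)\lambda=\lambda$.
\end{proof}

Multiplying out shows that, for $u,v\neq r$,
\begin{equation}\label{eq:edge}
1+tf_{uv}\equiv(1+t\eta_u)(1+t\eta_v)\bigl(1+t\xi_{uv}-t(\lambda+t)\eta_u\eta_v\bigr).
\end{equation}
Suppose all edges are plain, and add an isolated root. Lemma~\ref{lem:cycle} and~\eqref{eq:edge} give
\begin{equation}\label{eq:sachs}
\lambda Z(G)=\sum_H(-x)^{\#\text{dimers of }H}\,(-2)^{\#\text{cycles of }H}\prod_{v\notin V(H)}(\lambda+\deg v).
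\end{equation}
Here $H$ ranges over the subgraphs whose components are cycles and single edges (\emph{dimers}).

\subsection{The cable compatibility matrix and its rank}
An \emph{$(i,j)$-diagram} is a noncrossing perfect matching of $i$ points on the left and $j$ points on the right side of a rectangle. Diagrams are multiplied by concatenation, and each closed curve is replaced by a factor $-2$. If diagrams are read as products of arcs, this is the same as summing out the middle points.

Put $d=P-1$. The linear combinations of $(d,d)$-diagrams form the Temperley--Lieb algebra $\mathrm{TL}_d$. For $X\in\mathrm{TL}_d$, let $\kappa(X)$ be the coefficient of the identity diagram. Over a field we have $d=0$, and $X=\kappa(X)$ is a scalar.

\begin{definition}
The \emph{cable compatibility matrix} $\Gamma_j$ is the integer matrix with a row for each $(d,j)$-diagram $X$, a column for each $(j,d)$-diagram $X'$, and entries $\kappa(XX')$.
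\end{definition}

We use three known facts. Let $p>0$, let $\mathsf V$ be the natural module of $\mathrm{SL}_2$ over $\overline{\F}_p$, and let $\chi_h$ be the character of the Weyl module of dimension $h$. Thus $\mathsf V$ has character $\chi_2$, and $\chi_2\chi_h=\chi_{h-1}+\chi_{h+1}$ with $\chi_0=0$.
\begin{enumerate}
\item[(F1)] The $(i,j)$-diagrams form a basis of $\mathrm{Hom}_{\mathrm{SL}_2}(\mathsf V^{\otimes i},\mathsf V^{\otimes j})$, and composition is the product above (see~\cite{TW}).
\item[(F2)] Each $\mathsf V^{\otimes j}$ is a direct sum of indecomposable tilting modules $\mathsf T_h$, where $\mathsf T_h$ is the summand of $\mathsf V^{\otimes(h-1)}$ that contains the highest weight vector. If $h$ has the digits $h_l\neq0,h_{l-1},\dots,h_0$ in base $p$, then the character of $\mathsf T_h$ is the sum of $\chi_{h'}$ over the distinct numbers $h'=h_lp^l\pm h_{l-1}p^{l-1}\pm\dots\pm h_0$~\cite{Donkin,TW}.
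\item[(F3)] If all $\binom dj$ with $0\leq j\leq d$ are prime to $p$, then the Jones--Wenzl projector $J\in\mathrm{TL}_d$ has no $p$ in its denominators~\cite[Appendix]{EL}. It satisfies $JX=\kappa(X)J$ for all $X\in \mathrm{TL}_d$. Joining the $i$th left point of $J$ to the $i$th right point, for all $i$, gives $(-1)^d(d+1)$~\cite{KL}.
\end{enumerate}
Since $d=p^{e-1}-1$, Lucas' theorem shows that $J$ is defined over $R$. For $d=0$ we have $J=1$.

Let $A_N$ be the adjacency matrix of the path $1,2,\dots,N-1$. Its largest eigenvalue is $2\cos(\pi/N)$.

\begin{lemma}\label{lem:rank}
For $p>0$, the rank of $\Gamma_j$ over $\F_p$ is at least $A_N^j[1,P]$.
\end{lemma}
\begin{proof}
Define a linear map $\theta$ from characters to $\Z^{N-1}$. It sends $\chi_h$ to $\pm\mathbf e_i$ if $h\equiv\pm i\pmod{2N}$ with $i\in[N-1]$, and to $0$ if $N\mid h$. Then $\theta(\chi_2\chi)=A_N\theta(\chi)$, so $\theta(\mathsf V^{\otimes j})=A_N^j\mathbf e_1$.

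We claim that the $P$th coordinate of $\theta(\mathsf T_h)$ is $[h=P]$. If $h\geq N$, then flipping the signs of the lowest $e$ digits in (F2) exchanges terms $\chi_{uN+v}$ and $\chi_{uN-v}$. These have opposite images, so $\theta(\mathsf T_h)=0$. If $h<N$, then all $h'$ lie in $[N-1]$ and have the same $p$-adic valuation as $h$. So $h'=P$ forces $h$ to have a single nonzero digit, and hence $h=P$. This proves the claim.

Therefore $\mathsf V^{\otimes j}$ has $A_N^j[1,P]$ summands $\mathsf T_P$. The $i$th of them gives maps $X_i:\mathsf V^{\otimes d}\to\mathsf T_P\to\mathsf V^{\otimes j}$ and $X'_i$ in the other direction. The composite of $X_i$ and $X'_{i'}$ is $0$ for $i\neq i'$, and is the projection onto $\mathsf T_P$ for $i=i'$. This projection fixes the highest weight vector, which every diagram other than the identity kills. So $\kappa(X_iX'_{i'})=[i=i']$, and by (F1) this identity matrix factors through $\Gamma_j$.
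\end{proof}

\section{Algorithms}\label{sec:alg}
\subsection{The easy points}
If $q=1$, then $Y(q)=Y(1)=y^{|E|}$. At the points~\eqref{eq:special}, the complex evaluations lie in $\Z[i]$ or $\Z[\omega]$ and can be computed in polynomial time~\cite{JVW,Vertigan}. We map them to $K$.

Now let $p=2$, $y=1$ and $x\neq1$. Cycles contribute $0$ to~\eqref{eq:sachs}, so only a sum over matchings remains, in which an uncovered vertex has weight $w_v=\lambda+\deg v$. If $|V|$ is odd, add an isolated vertex with $w_v=1$. The sum is then the Pfaffian of the alternating matrix with off-diagonal entries $x[uv\in E]+w_uw_v$, because the uncovered vertices can be paired in an odd number of ways.

\subsection{The case $y\neq1$}\label{sec:algcolor}
Suppose first that $\rho=m$ is finite. For $Q\leq m$, the textbook algorithm that stores a coloring of the bag computes $Y(Q)$ in time $Q^kn^{O(1)}$ on a tree decomposition of width $k$. Over a field, $Y(q)=Y(m)$.

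Over $\Z/N$, omit from $Y$ all partitions with more than $m$ classes. This changes neither $Y(1),\dots,Y(m)$ nor $Y(q)\bmod N$, and leaves a polynomial of degree less than $m$. Its Lagrange coefficients for the nodes $1,\dots,m$ are, up to sign, products of two binomial coefficients at the integer $q$. So $Y(q)$ is congruent to a fixed integer combination of $Y(1),\dots,Y(m)$.

Let $C$ be the $m\times m$ matrix of a plain edge, with $y$ on the diagonal and $1$ elsewhere. By minimality, $m=q$ in $\F$. So $\det C=\mu^{m-1}(m+\mu)=\mu^mx$ in $\F$. Since $C-\mu I$ has rank one,
\begin{equation}\label{eq:rankC}
\operatorname{rank}_{\F}C=m-[x=0\text{ in }\F].
\end{equation}
Suppose that $x=0$ in $\F$ and that an ordering of width $k$ is given. Write $C=UU'+pC'$, where $U$ has $m-1$ columns. Fewer than $e$ edges can use the term $pC'$, and we enumerate these edges and the colors of their ends. For every other edge of the current cut we store an index in $[m-1]$. At a vertex we guess its color, absorb the incoming edges one at a time using $U'$, and then create the outgoing edges using $U$. This computes $Y(m)$, and hence $Y(q)$, in time $(m-1)^kn^{O(1)}$.

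Finally let $\rho=\infty$. For large $Q$, an entry of the textbook table depends only on the partition of the bag into color classes. A join node multiplies corresponding entries. At a forget node with $j$ classes, the forgotten vertex joins one of these classes, or forms a new class with a factor $Q-j$. If the root bag is a single vertex, its entry is $Y(Q)$. These recurrences are polynomial in $Q$, so we can run them with $Q=q$. There are at most $(k+1)^{k+1}=O(k^{k+1})$ entries per node.

\subsection{The case $y=1$}\label{sec:algforest}
We evaluate~\eqref{eq:sachs}. We first describe how to guess $H$ from left to right, and then how to account for the factor $-2$ per cycle.

\subparagraph{Slots}
We keep a row of $k+O(1)$ \emph{slots}. A slot is either \emph{open}, in which case it holds an end of a partly built cycle, or it is in one of $s$ \emph{closed} states. Spare slots are closed. A \emph{cup} opens two adjacent slots and connects them. A \emph{cap} connects two adjacent open slots and closes them. Slots are moved by adjacent transpositions.

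For pathwidth, the slots are the vertices of the bag and $s=2$: a closed vertex is \emph{uncovered} or \emph{finished}. An edge may be unused. It may be a dimer, which finishes two uncovered vertices with weight $-x$. It may also be a cycle edge between unfinished vertices. Then a cup gives one end to each of them, and a vertex that now has two ends is finished by a cap. A forgotten vertex has weight $\lambda+\deg v$, $1$ or $0$ if it is uncovered, finished or open, respectively.

For cutwidth we only need to treat $x=0$ in $\F$. Then $H$ has fewer than $e$ dimers, which we enumerate in advance, removing their vertices. The slots are the edges of the cut and $s=1$: an edge is unused or open. At a vertex we first remove the incoming edges, keeping at most two open ends, and then create the outgoing edges. The vertex has no cycle edge and weight $\lambda+\deg_Gv$, or exactly two cycle edges, which give a cap, a cup or a moved end.

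In both cases the target base is $\beta=s+2\cos(\pi/N)$, or $\beta=s+2$ if $p=0$.

\subparagraph{Removing crossings}
Consider a transposition of two open slots, and fix the rest of the drawing. The three ways of pairing the four ends at the crossing give $\ell$, $\ell$ and $\ell+1$ closed curves in some order, and $2(-2)^\ell+(-2)^{\ell+1}=0$. So we may replace the transposition by a choice between doing nothing and a cap followed by a cup, both with weight $-1$. All drawings are now planar. Let $\Lambda(\delta)$ be their total weight when each closed curve counts $\delta$. Then $\Lambda(-2)=\lambda Z(G)$ in $R$.

\subparagraph{Heights}
Let $I\ni1$ be an interval of integers. Let $\varphi$ map $I$ to the nonzero elements of a field, such that
\begin{equation}\label{eq:eigen}
\sum_{h'\in I,\ |h'-h|=1}\varphi(h')=\delta\,\varphi(h)\qquad\text{for all }h\in I.
\end{equation}
We give the gaps between open slots \emph{heights} in $I$. The leftmost height is $1$, and consecutive heights differ by one. A cup replaces $h$ by $h,h',h$ with weight $\varphi(h')$, summed over $h'$. A cap replaces $h,h',h''$ by $h$ with weight $[h=h'']/\varphi(h)$.

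\begin{lemma}\label{lem:height}
A sequence of cups and caps that starts and ends without open slots, and draws $\ell$ closed curves, has total weight $\delta^\ell$.
\end{lemma}
\begin{proof}
Operations at different places commute. If a cup is followed by a cap that shares one end with it, then the new height $h'$ is forced and the weight is $\varphi(h')/\varphi(h')=1$. These moves generate planar isotopy. We may therefore shrink an innermost curve to a cup directly followed by its cap, which has weight $\delta$ by~\eqref{eq:eigen}, and use induction.
\end{proof}

We label each open slot by the change of height across it. A state is then a word over $s+2$ letters, and every operation changes $O(1)$ adjacent letters. If $I\subseteq[N-1]$, the number of words of length $L$ that stay in $I$ from some initial height is at most
\begin{equation}\label{eq:words}
\mathbf 1^\top(s\cdot\mathrm{Id}+A_N)^L\mathbf 1\leq N\beta^L.
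\end{equation}
So dynamic programming over the reachable words computes $\Lambda(\delta)$ in time $\beta^kn^{O(1)}$.

\subparagraph{Analysis of the final algorithm}
For a number field, take $\delta=-2$, $I=\Z$ and $\varphi(h)=(-1)^h$. There are at most $(s+2)^L=\beta^L$ words. For a finite field, take $\delta=-2$, $I=[p-1]$ and $\varphi(h)=(-1)^hh$.

For $R=\Z/N$, we view $\Lambda$ as a polynomial in $\Z[\delta]$. For each $j\in[N-1]$ we compute its value at $\delta_j=2\cos(\pi j/N)$, using $I=[N/\gcd(j,N)-1]$ and $\varphi(h)=\sin(\pi jh/N)$. This takes place in a fixed number field, with numbers of polynomial length. The Chebyshev polynomial $U(\delta)=\prod_j(\delta-\delta_j)$ is monic, has integer coefficients, and satisfies $U(-2)=\pm N$. By interpolation we find the remainder $\Lambda_0$ of $\Lambda$ modulo $U$. The quotient has integer coefficients, so $\Lambda(-2)\equiv\Lambda_0(-2)\pmod N$.

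This proves the algorithmic claims of Theorems~\ref{thm:field} and~\ref{thm:power}.

\subsection{Reduction to counting satisfying assignments}\label{sec:tosat}
We now show that the infimum in Theorem~\ref{thm:field} is at most $\sigma_p$.

\begin{lemma}\label{lem:machine}
Consider a nondeterministic polynomial time algorithm whose memory is an array of $S$ bits and a control of $O(\log n)$ bits, and whose steps have weights in a fixed finite subset of $K$. The total weight of its accepting runs can be computed in time $2^{(\sigma_p+\varepsilon)S}n^{O(1)}$ for every $\varepsilon>0$.
\end{lemma}
\begin{proof}
Fix a basis of $K$ over its prime field, and keep the index of a basis element in the control. Weights then become entries of multiplication matrices. If $p=0$, pad all runs to the same length, clear denominators and keep a sign bit. The weights are now nonnegative integers, which we simulate by branching. It remains to count the runs that end in each of $O(1)$ outcomes.

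Simulate each step by a sweep over the array. Introduce variables for the successive values of the control and of each bit, and for the nondeterministic choices. Each move is a constraint on $O(\log n)$ variables, so it has a CNF of polynomial size. The variables in use at each moment form a path decomposition of width $S+O(\log n)$. Finally, split long clauses using variables that are forced to equal the disjunctions of their prefixes. This preserves the count and adds $O(1)$ to the width.
\end{proof}

On a path decomposition or an ordering, each of our dynamic programs over $K$ sums over the runs of such an algorithm, which stores one table index. Weights such as $q-j$ and $\lambda+\deg v$ are obtained by branching, and heights by scanning the word. If $\tau(k)=\beta^k$, we store the index in blocks of $L$ letters, for a large constant $L$. A block has $O(\beta^L)$ possible contents (by~\eqref{eq:words} if $y=1$ and $p>0$), so $S\leq(1+\varepsilon)\log\tau(k)+O(1)$. If $\rho=\infty$, we follow the recurrence down from the root and store a class label for each vertex of the bag, so $S=(1+o(1))k\log k$. The claim follows from Lemma~\ref{lem:machine}.

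\section{Lower bounds}\label{sec:low}
In this section $(x,y)$ is a hard point of $K$, or is as in Theorem~\ref{thm:power}.

\subsection{Controlling the edge weights}
A graph with two distinct terminals can replace an edge. It then acts as an edge with some pair $(a,b)$, where $b$ collects its edge sets that connect the terminals and $a$ the others. Over a field we call it a \emph{gadget of weight $b/a$} if $(a,b)\neq(0,0)$.

\begin{lemma}\label{lem:weights}
Let $(x,y)$ be a hard point of $K$.
\begin{itemize}
\item If $K$ is finite, every weight in $K\cup\{\infty\}$ has a gadget with plain edges.
\item For any $K$, computing $Z(G)$ for graphs with $O(1)$ distinct weights reduces in polynomial time to computing $Z$ for graphs with plain edges. A path decomposition of width $k$ becomes one of width $k+O(1)$. An ordering whose cuts have at most $k$ plain and $k'$ other edges becomes one of width $k+O(k')$.
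\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:weights}. If $R=\Z/N$ and $y=1$, the second item is immediate for finite weights, since weight $t$ amounts to $t$ parallel edges.

It suffices to prove lower bounds for graphs with parallel edges. Indeed, replacing every edge by a path of length $\ell\geq2$ gives a simple graph, does not increase the cutwidth, and adds $O(1)$ to the pathwidth. The path has the pair $(a_\ell,1)$, where $a_1=1$ and $a_{\ell+1}=1+xa_\ell$. If $a_\ell=1$ for some $\ell\geq2$, we are done. Otherwise there are two cases. If $x$ is a unit, the $a_\ell$ are distinct, so $R$ is a number field and we interpolate. If $R=\Z/N$ and $p\mid x$, then $\lambda a_\ell=x^\ell-1=-1$ for $\ell>e$. Up to a unit, we then obtain $Z$ at the point $(0,1-q)$. This point has the same $q$ and is congruent to $(x,y)$ modulo $p$, so it falls under the same case of Theorem~\ref{thm:power}, with the same $\tau$.

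\subsection{From formulas to circuits}
A \emph{circuit} over $[D]$ consists of $W$ registers and a sequence of gates. The first $W$ gates start the registers in order, and the last $W$ gates end them in order. Every other gate acts on at most three registers. A \emph{wire} is the part of a register between two consecutive gates on it. Each gate is a $0/1$-valued function of the labels of its wires. The \emph{value} of the circuit is the number of labelings of the wires by $[D]$ for which all gates give $1$.

\begin{lemma}\label{lem:circuit}
Given $D\geq2$ and a 3-CNF formula with a path decomposition of width $w$, one can construct in time $(nD)^{O(1)}$ a circuit over $[D]$ whose value is the number of satisfying assignments. It has an even number $W\leq w/\lfloor\log D\rfloor+2$ of registers.
\end{lemma}
\begin{proof}
Greedily give each variable one of $w+1$ bit positions, such that variables in a common bag get different positions. Put $\lfloor\log D\rfloor$ bits in each register. All bits start at $0$. Following the decomposition, add gates that let a bit take either value when its variable is introduced, check each clause in a bag containing it, and reset a bit when its variable is forgotten. The gates reject unused labels. Add a dummy register if $W$ is odd.
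\end{proof}

We will replace each gate by a gadget and each wire by $B$ \emph{slots}. For pathwidth, a slot is a vertex shared by the gadgets at the two ends of the wire. For cutwidth, it is a plain edge between terminals of these gadgets.

\subsection{Reduction for $y\neq1$}
Let $m=\rho$ if $\rho$ is finite. Otherwise $m\geq3$ will depend on $w$. An \emph{inequality edge} is an edge of weight $-1/\mu$. In Lemma~\ref{lem:color} it forces its ends into different classes.

\subparagraph{Fixing the colors}
Add a clique $r_1,\dots,r_m$ of inequality edges. If $\rho$ is finite, partitions with more than $m$ classes contribute $0$. Up to a unit, $Z(G)$ is then $(q-1)\cdots(q-m+1)$ times the weighted sum $Z'$ over all colorings $V\to[m]$ that give each $r_c$ color $c$. The factor is nonzero in $R$, so $Z(G)$ determines $Z'$ in $\F$.

If $\rho=\infty$, we confine every other vertex $v$ to the classes of the clique. Add a vertex $z$ with inequality edges to all $r_c$ and an edge of weight $(m-q)/\mu$ to $v$. For a partition $\pi$ of the remaining vertices, the choices for $z$ contribute
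\[
(|\pi|-m)+(q-|\pi|)+(m-q)[v\not\sim_\pi r_c\text{ for all }c]=(q-m)[v\sim_\pi r_c\text{ for some }c].
\]
So again $Z(G)$ is a known nonzero multiple of $Z'$.

Edges from $v$ to the $r_c$ can multiply a coloring by any function of the color of $v$. We call these \emph{unary weights}; they include lists. Over a field, all required edges are provided by Lemma~\ref{lem:weights}.

Over $\Z/N$, edges outside the clique only need to be correct modulo $p$. If $(x,y)$ is hard over $\F_p$, we use the gadgets of Lemma~\ref{lem:weights} for $\F_p$. If $p\mid y$ and $m\geq3$, a plain edge is an inequality edge modulo $p$, which gives lists. Unary weights then come from~\cite[Section 4.1]{GMNS}: for $m\geq3$, every function from $[m]$ to the positive integers is the number of extensions of a precolored vertex in some list $m$-coloring instance. In both cases, $e$ parallel inequality gadgets modulo $p$ form an exact inequality edge up to a unit, and we use these in the clique.

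\begin{lemma}\label{lem:colorgadget}
Let $j$ be a constant. For every $g:[m]^j\to\F$ there is a gadget with $j$ terminals in which the extensions of each precoloring $\alpha$ have total weight $g(\alpha)$. It uses plain edges, inequality edges and unary weights. It consists of $m^j$ pieces of $O(m)$ vertices, which share only the terminals and the $r_c$. The number of distinct weights is bounded in terms of the number of values of $g$.
\end{lemma}

The proof is in Appendix~\ref{app:color}.

\subparagraph{The construction}
We need functions $O_i,I_i:[m]^B\to\F$, for $i\in[D]$, such that placing $O_i$ and $I_{i'}$ at the two ends of a wire and summing over the colors of its slots gives $[i=i']$.
\begin{itemize}
\item For finite $\rho$ and pathwidth, indicator functions give $D=m^B$.
\item For finite $\rho$ and cutwidth, inverting a maximal nonsingular submatrix of $C^{\otimes B}$ gives $D=(\operatorname{rank}_\F C)^B$, see~\eqref{eq:rankC}.
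\item For $\rho=\infty$ it suffices to treat cutwidth. Take $B=1$, $D=m-1$, $O_i=\mathbf e_i-\mathbf e_m$ and $I_i=\mathbf e_i/\mu$.
\end{itemize}
For each gate, apply Lemma~\ref{lem:colorgadget} to the function
\begin{equation}\label{eq:gate}
\sum_{\text{labels }\mathbf i}\ \mathrm{gate}(\mathbf i)\prod_{\text{incoming wires }\nu}I_{\mathbf i(\nu)}\prod_{\text{outgoing wires }\nu}O_{\mathbf i(\nu)}.
\end{equation}
Summing over the slots forces the two labels of each wire to agree. So $Z'$ equals the value of the circuit in $\F$. Only $O(1)$ distinct weights occur, also when $m$ grows.

\subparagraph{Width}
For finite $\rho$ the gadgets have constant size. Listing them in order gives pathwidth $BW+O(1)$. For cutwidth, we give each gadget its own copy of $r_1,\dots,r_m$, as in~\cite{GMNS}. Each copy of $r_c$ has inequality edges to the previous copies of all $r_{c'}$ with $c'\neq c$, which forces its color. The cutwidth is $BW+O(1)$.

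For $\rho=\infty$, the graph without the slot edges has a path decomposition of width $O(m)$ that visits the gadgets in order. Repeat bags so that each edge has its own bag. Replace each vertex by one copy for each bag containing it, join consecutive copies by edges of weight $\infty$, and place each edge in its own bag. Slot edges may use any copy of their ends. This does not change $Z$. If we order the copies bag by bag, each cut has $W+O(1)$ slot edges and $O(m)$ other edges. After Lemma~\ref{lem:weights}, the cutwidth is $W+O(m)$.

\subsection{Reduction for $y=1$}
Now $\lambda$ is a unit, and either $2$ is a unit or $R=\Z/2^e$ with $e\geq2$. We work with Lemma~\ref{lem:cycle}.

Call a polynomial \emph{realizable} if, up to $\equiv$ and a unit, it is obtained by summing out auxiliary vertices in a product of factors $1+t\eta_v$ and $1+\alpha\xi_{uv}$, where $t\in R$ and $\alpha$ is a unit. Weighted edges provide these factors. An edge of weight $t$ to the root gives $1+t\eta_v$. Such factors also cancel the factors $1+\lambda\eta_v$ of Lemma~\ref{lem:cycle} and the unary factors of~\eqref{eq:edge}. Thus an edge of weight $-\lambda$ gives $1-\lambda\xi_{uv}$. Finally, summing out $z$ in
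\[
(1-\lambda\xi_{uz})(1+t\eta_z)(1-\lambda\xi_{zv})
\]
gives $t+\lambda^2\xi_{uv}$, and we take $t=\lambda^2/\alpha$.

\begin{lemma}\label{lem:cyclegadget}
For every polynomial $F$ and new vertices $u\neq u'$, the polynomial $\xi_{uu'}F$ is realizable.
\end{lemma}

The proof is in Appendix~\ref{app:cycle}.

\subparagraph{Wires}
A closed state of a slot prescribes a factor on each of its two sides. For pathwidth, a slot is a vertex $v$, and its closed states are $(1,\eta_v)$ and $(\eta_v,1)$. For cutwidth, a slot is a plain edge $vv'$, which contributes $1+\xi_{vv'}-x\eta_v\eta_{v'}$ after its unary factors are cancelled. Its closed states are $(\eta_v,\eta_{v'})$ and, if $x$ is a unit, $(1,1)$. Let $s$ be the number of closed states. Then $\tau(k)=\beta^k$ for $\beta=s+2\cos(\pi/N)$, or $\beta=s+2$ if $p=0$.

A side of a slot is open if it supplies exactly one arc. Summing out a slot gives a unit if both sides use the same closed state, joins the two arcs if both sides are open, and gives $0$ otherwise.

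Give each wire a tuple of $d$ vertices at its start and another at its end. A \emph{left state} of the wire chooses `open' or a closed state for each slot, together with a diagram from the start tuple to the open slots. We read it as a monomial. \emph{Right states} are defined symmetrically. Multiplying a left and a right state and summing out the slots gives an element of $\mathrm{TL}_d$. The matrix of the values $\kappa$ of these elements is block diagonal, and a pattern with $j$ open slots gives a unit times $\Gamma_j$. By Lemma~\ref{lem:rank}, for $p>0$ its rank $D$ over $\F$ satisfies
\[
D\geq\sum_j\binom Bj s^{B-j}A_N^j[1,P]=(s\cdot\mathrm{Id}+A_N)^B[1,P]=\Omega(\beta^B).
\]
The last step is the Perron--Frobenius theorem for a primitive matrix. For $p=0$ we have $d=0$, and the rank of $\Gamma_j$ is at least its rank modulo any prime. So $D^{1/B}$ again comes arbitrarily close to $\beta$ or exceeds it.

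A $D\times D$ submatrix that is nonsingular over $\F$ is invertible over $R$. Hence there are left states $O_i$ and linear combinations $I_i$ of right states such that $O_iI_{i'}$ yields an element $X_{ii'}\in\mathrm{TL}_d$ with
\begin{equation}\label{eq:dual}
\kappa(X_{ii'})=[i=i']\qquad(i,i'\in[D]).
\end{equation}

\subparagraph{One closed cable}
Define the polynomial of a gate by~\eqref{eq:gate}. Identify the end tuple of each wire with the start tuple of the next wire on its register. Then identify the last tuples of registers $1$ and $2$, the first tuples of registers $2$ and $3$, the last tuples of registers $3$ and $4$, and so on. Since $W$ is even, the first tuples of registers $1$ and $W$ remain. We place $J$ between them.

Fix one term of~\eqref{eq:gate} at every gate and sum out the slots. What remains is the closure of a product $JX_1X_2\cdots$ in $\mathrm{TL}_d$, with one factor for each wire. The factors on even registers are mirrored, which does not change $\kappa$. By (F3), the closure equals $(-1)^dP\prod_j\kappa(X_j)$. By~\eqref{eq:dual}, the product of $J$, the gate polynomials and the slot edges therefore evaluates to
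\begin{equation}\label{eq:final}
(-1)^dP\cdot(\text{value of the circuit}).
\end{equation}
This element of $R$ determines the value of the circuit modulo $p$.

\subparagraph{Assembling the graph}
Two issues remain. Lemma~\ref{lem:cyclegadget} supplies an additional arc, and a single root of large degree would destroy the cutwidth. We use the additional arcs to avoid such a root.

Let $F_1,\dots,F_L$ be the list consisting of $1$, then $J$, then the gate polynomials in order, and then $1$. Take new vertices $u_0,\dots,u_L$, and let gadget $j$ realize $\xi_{u_{j-1}u_j}F_j$. The unwanted unary factors at a vertex are cancelled in the first gadget that contains it. Gadgets $1$ and $2$ use the root $r$. For $j\geq3$, gadget $j$ uses $u_{j-2}$ in place of the root.

This is valid by induction on $j$. Once the earlier gadgets have been replaced by their polynomials, every monomial has two arcs at $u_{j-2}$. All terms of $f_{vu_{j-2}}$ other than $\eta_v$ then give $u_{j-2}$ degree above $2$. So an edge to $u_{j-2}$ acts exactly as an edge to the root.

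The additional arcs form a path from $u_0$ to $u_L$. If $2$ is a unit, we identify $u_L$ with $u_0$, which contributes the unit $-2$. Otherwise $d\geq1$, and we choose a vertex $v$ of $J$. It has exactly one arc in each monomial of $J$. We rename $v$ to $u_0$ in $J$ only, and identify $u_L$ with $v$. The path then merely subdivides that arc. In both cases $Z(G)$ is a known unit times~\eqref{eq:final}.

The gadgets have constant size and use $O(1)$ distinct weights. Each vertex is used by $O(1)$ gadgets. At any point of the list, only $O(1)$ vertices other than slots are used both before and after that point. So listing the gadgets in order gives pathwidth or cutwidth $BW+O(1)$, respectively.

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems~\ref{thm:field} and~\ref{thm:power}]
The upper bounds were proved in Section~\ref{sec:alg}. Suppose that there is an algorithm with running time $\tau(k)^\gamma n^{O(1)}$. We show that $\sigma_p\leq\gamma$.

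Let $\tau(k)=\beta^k$ and $\varepsilon>0$. In each reduction above, we can fix $B$ such that $B\log\beta\leq(1+\varepsilon)\lfloor\log D\rfloor$. A formula of width $w$ then yields polynomially many graphs of polynomial size and of width
\[
k=BW+O(1)\leq(1+\varepsilon)w/\log\beta+O(1).
\]
So we count its satisfying assignments modulo $p$ in time $2^{(1+\varepsilon)\gamma w}n^{O(1)}$.

If $\rho=\infty$, take $m=\Theta(w/\log^2w)$. Then $k=W+O(m)\leq(1+o(1))w/\log w$, and so $k^{\gamma k}\leq2^{(\gamma+o(1))w}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For connected graphs, the two counts are $T(G;2,1)$ and $T(G;1,2)$. Both points are easy over $\F_2$. For a prime power $p^e>2$, the point $(2,1)$ falls under the first case of Theorem~\ref{thm:power}. The point $(1,2)$ has $q=0$, so $m$ is least with $p^e\mid m!$. It is hard over $\F_p$ for odd $p$, while for $p=2$ we have $p\mid y$ and $m\geq3$. So it falls under the second case. Now take the maximum over the prime powers dividing $N$.
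\end{proof}

\section{Conclusion}\label{sec:concl}
We have determined the optimal dependence on cutwidth and pathwidth for the Tutte polynomial over all finite fields and number fields, relative to one constant $\sigma_p$ per characteristic. For forests and connected spanning edge sets we have found the optimal pathwidth base for every modulus, assuming the randomized pw-SETH. The following questions remain open.
\begin{itemize}
\item Do the bases on the line $y=1$ also hold for treewidth? The lower bounds carry over, but our algorithm does not handle join nodes.
\item What happens modulo $p^e$ at the points not covered by Theorem~\ref{thm:power}, for instance when $y\equiv1$ modulo $p$ but not modulo $p^e$?
\item Is $\sigma_p=1$? By Theorem~\ref{thm:field}, a $3.99^{\mathrm{ctw}}n^{O(1)}$ time algorithm for counting forests would give a faster algorithm at every hard point in characteristic $0$.
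\end{itemize}

\appendix
\section{Proofs omitted from Section~\ref{sec:low}}
\subsection{Proof of Lemma~\ref{lem:weights}}\label{app:weights}
Parallel and series composition of the pairs $(a,b)$ and $(a',b')$ give
\[
(aa',\ ab'+a'b+\mu bb')\qquad\text{and}\qquad(ab'+a'b+\lambda aa',\ bb').
\]
So parallel composition multiplies the values $1+\mu t$, or adds the weights $t$ if $\mu=0$. Series composition multiplies the values $1+\lambda/t$, or adds the values $1/t$ if $\lambda=0$. Let $\cS$ consist of $0$, $\infty$ and the weights of all series-parallel gadgets with plain edges. We claim that
\begin{equation}\label{eq:claim}
\text{if $\cS$ is finite, then }\cS=K\cup\{\infty\}.
\end{equation}

Let $M=|\cS|-1\geq2$. A finite multiplicatively closed set of nonzero field elements is a group of roots of unity. So if $\mu\neq0$, the values $1+\mu t$ for $t\in\cS\setminus\{\infty\}$ are the $M$ distinct roots of $z^M-z^{\epsilon}$, for some $\epsilon\in\{0,1\}$. They include $y$, and $l=M-\epsilon$ is nonzero in $K$. Likewise, if $\lambda\neq0$, the values $1+\lambda/t$ for $t\in\cS\setminus\{0\}$ are the roots of $z^M-z^{\epsilon'}$. They include $x$, and $l'=M-\epsilon'$ is nonzero in $K$.

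Suppose that $M$ is a power of $p$. Then each such set of roots is a subfield of $K$ with $M$ elements. There is at least one such set, as $(x,y)\neq(1,1)$, and the subfield contains $x$ and $y$. So $|K|=M$, and~\eqref{eq:claim} holds. This covers the case $\lambda\mu=0$, where $M$ is the order of an additive subgroup of $K$.

Now let $q\neq0$. The polynomials
\[
(1+\mu t)^M-(1+\mu t)^{\epsilon}\qquad\text{and}\qquad t\bigl((t+\lambda)^M-t^{l'}(t+\lambda)^{\epsilon'}\bigr)
\]
both have degree $M$ and the roots $\cS\setminus\{\infty\}$, so they are proportional. The coefficient of $t$ shows that the ratio is $\mu l/\lambda^M$. The other coefficients give, in $K$,
\begin{equation}\label{eq:binom}
q^{j-1}\binom Mj=l\binom M{j-1}\quad(2\leq j<M),\qquad q^{M-1}=ll'.
\end{equation}
If $M=0$ in $K$, then all $\binom Mj$ with $0<j<M$ vanish, so $M$ is a power of $p$. Otherwise none of them vanishes, and~\eqref{eq:binom} gives
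\begin{equation}\label{eq:ratio}
(M-j+1)q^{j-1}=jl\qquad(2\leq j<M).
\end{equation}
We show that $(x,y)$ is then easy, a contradiction.

If $M=2$, then $x,y\in\{0,-1\}$, and these four points are easy. Let $M\geq3$. Multiplying the cases $j=2$ and $j=M-1$ of~\eqref{eq:binom} gives $q^{M-1}=l^2$. So $l=l'$ in $K$, and $\epsilon=\epsilon'$.
\begin{itemize}
\item Let $\epsilon=1$. The case $j=2$ of~\eqref{eq:ratio} gives $q=2$, so $p\neq2$. If $M\geq4$, then $j=3$ gives $M=5$ in $K$, which excludes $M=4$. If $M\geq6$, then $j=5$ gives $16=20$, which is false. So $M\in\{3,5\}$, and $y\in\{0,-1,\pm i\}$. As $q=2$, the point is in~\eqref{eq:special}.
\item Let $\epsilon=0$. Then $q\binom M2=M^2$. If $p=2$, this gives $q=1$. If $M=3$, it gives $q=3$, and $y^3=1$ shows that the point is $(\omega,\omega^2)$. So let $p\neq2$ and $M\geq4$. The cases $j=2,3$ of~\eqref{eq:ratio} read $(M-1)q=2M$ and $(M-2)q^2=3M$. Eliminating $q$ gives $(M-3)(M+1)=0$. If $M=-1$ in $K$, then $q=1$. If $M=3$ in $K$, then $4\binom M4=(M-3)\binom M3=0$, which is impossible.
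\end{itemize}
This proves~\eqref{eq:claim}.

Let $K$ be finite. By~\eqref{eq:claim}, every weight other than $0$ and $\infty$ has a gadget. Two isolated terminals have weight $0$. All points over $\F_2$ are easy, so there is a $t\in K\setminus\{0,-\lambda\}$. Some series power of its gadget has weight $\infty$. We replace every edge that is not plain by its gadget, which multiplies $Z$ by a known nonzero factor.

Let $K$ be a number field. Then $\cS$ is infinite, while $K$ has finitely many roots of unity. So there is a gadget whose series powers have pairwise distinct weights. (If $\lambda=0$, a plain edge will do.) For each of the $O(1)$ weights other than $1$, the value $Z(G)$ is a homogeneous polynomial of degree at most $|E|$ in the corresponding pair. We recover it by interpolation, substituting the first $|E|+1$ series powers independently for each weight.

In both cases, each edge that is not plain is replaced by a chain of gadgets of constant size. In a path decomposition, we traverse the chain at a bag that contains both ends. In an ordering, we list it consecutively after its left end, so that it adds $O(1)$ edges to the cuts that the edge crossed. \qed

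\subsection{Proof of Lemma~\ref{lem:colorgadget}}\label{app:color}
Let $v_1,\dots,v_j$ be the terminals. We use the identity
\[
g(c)=\prod_{\alpha\in[m]^j}\bigl(1+(g(\alpha)-1)[c=\alpha]\bigr).
\]
For each $\alpha$, add a vertex $z$ with list $\{1,2\}$, with weight $g(\alpha)-1$ on color $1$ and weight $1$ on color $2$. It remains to enforce, with weight exactly $1$, constraints of the form `if $z$ has color $1$, then $v$ has color $a$'.

Let $m\geq3$. We adapt a gadget from~\cite{GMNS}. For each color $b\neq a$, add vertices $t_b$ and $s_b$ with list $\{a,b\}$. Join them by inequality edges into a cycle $t_{b_1}s_{b_1}t_{b_2}s_{b_2}\cdots$, and join $v$ to each $s_b$ by an inequality edge. If one $s_b$ has color $a$, then so does the next, and hence all of them. So there is exactly one extension for each color of $v$. In it, $t_b$ has color $a$ if $v$ does, and color $b$ otherwise.

Applying the same gadget to $t_b$ lets us change one of its two possible colors while keeping the other. As $m\geq3$, after at most three changes we have a vertex of color $3$ if $v$ has color $a$, and of color $1$ otherwise. An inequality edge from this vertex to $z$ enforces the constraint.

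Let $m=2$. Then $(x,y)$ is hard over $\F$ and $q=2$ in $\F$, so $y\neq0$ and $y^4\neq1$. Take a path of two plain edges from $z$ to $v$, whose middle vertex has the unary weights $(1,-y^2)$. Its matrix is
\[
\begin{pmatrix}0&y(1-y^2)\\y(1-y^2)&1-y^4\end{pmatrix}.
\]
Unary weights at the ends scale the three nonzero entries to $1$. This is the constraint for $a=2$. Inserting an inequality edge before $v$ gives the constraint for $a=1$. \qed

\subsection{Proof of Lemma~\ref{lem:cyclegadget}}\label{app:cycle}
Realizable polynomials are closed under products and under summing out vertices. An arc $\xi_{uv}$ is realizable: sum out $z$ in $(1+\xi_{uz})(1+\xi_{zv})$.

\emph{Step 1: any sum $\xi_{uu'}+\xi_{vv'}$ of two arcs is realizable.} Suppose that $2$ is a unit. We have $(1+\xi_{zw})(1-\xi_{zw})\equiv1+2\eta_z\eta_w$. Summing out $z$ in $(1+\xi_{uz})(1+\xi_{zu'})(1+2\eta_z\eta_w)$ gives $\xi_{uu'}+2\eta_w$. Summing out $w$ in $(\xi_{uu'}+2\eta_w)(\xi_{vv'}+2\eta_w)$ gives $2(\xi_{uu'}+\xi_{vv'})$.

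Suppose that $R=\Z/2^e$. We use a longer version of the exclusive-or gadget of~\cite{GJT}. Let $l=e+1$. Take paths $u,z_1,\dots,z_{2l},u'$ and $v,z'_1,\dots,z'_{2l},v'$ with a factor $1+\xi$ on each edge, and multiply by all arcs $\xi_{z_iz_i'}$. Every inner vertex needs exactly one more arc, so each path uses either its odd or its even edges. If both paths make the same choice, there are at least $l-1=e$ closed cycles, and the term vanishes. The other two choices give $\xi_{uu'}$ and $\xi_{vv'}$.

\emph{Step 2: if $\zeta_1,\dots,\zeta_j$ are arcs, $j\geq2$ and $t\in R$, then $\xi_{uu'}+t\zeta_1\cdots\zeta_j$ is realizable.} Put $z_0=u$ and $z_j=u'$, and sum out new vertices $z_1,\dots,z_{j-1}$ in
\[
(1+t\eta_{z_1})\prod_{i=2}^{j-1}(1+\eta_{z_i})\prod_{i=1}^j(\xi_{z_{i-1}z_i}+\zeta_i).
\]
No inner $z_i$ can have exactly one arc. So either all arcs $\xi_{z_{i-1}z_i}$ are chosen or none is, which gives the two terms.

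\emph{Step 3.} Write $F\equiv\sum_{i=1}^jt_iM_i$, where the $M_i$ are monomials with all degrees at most $2$. Take a new vertex $w$, and vertices $z_0=u,z_1,\dots,z_j=u'$ of which the inner ones are new. Up to $\equiv$, the monomial $\xi_{z_{i-1}z_i}\eta_wM_i$ is a product of at least two arcs: reroute the first arc through $w$ and through every vertex $v$ for which $\eta_v$ divides $M_i$. By Step 2, $\xi_{z_{i-1}z_i}(1+t_i\eta_wM_i)$ is realizable. Multiply these polynomials and sum out $w$ and the inner $z_i$. Exactly one factor must supply $\eta_w$, so the result is $\xi_{uu'}F$. \qed

\end{document}
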